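\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\kap}{\kappa}
\newcommand{\ti}{\widetilde}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}

\numberwithin{equation}{section}

\begin{document}

\title[Isospectral smoothing of singular operators]{Isospectral smoothing of singular Schr\"odinger operators and a determinantal law for the $\boldsymbol{\xi}$ function}
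\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular a periodic Sturm--Liouville operator has to be once its discriminant is prescribed. The impedance and its reciprocal are only assumed integrable, which allows Schr\"odinger operators with Bessel singularities. We characterize the discriminants of H\"older continuous impedances and compute the best H\"older exponent in every isospectral class. Each class contains an impedance whose logarithm has Gaussian tails, but not always one whose logarithm is bounded. The proofs rest on an exact formula for Haar measure on the isospectral torus of a finite-gap operator: Krein's $\xi$ function is determinantal, and its kernel is harmonic measure. This gives all moments of a finite-gap potential, and a Khintchine inequality that is uniform in the number and position of the gaps.
\end{abstract}

\maketitle

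\section{Introduction}

Consider the differential expression
\begin{equation}\label{eq:tau}
\tau:=-\frac1{r(x)}\frac{d}{dx}\,r(x)\frac{d}{dx},\qquad x\in\R,
\end{equation}
where the impedance $r$ is positive, has period one, and obeys
\begin{equation}\label{eq:L1}
r,\ 1/r\in L^1(0,1).
\end{equation}
Multiplication by $\sqrt r$ turns $\tau$ into the Schr\"odinger expression with formal potential $q=(\sqrt r)''/\sqrt r$. Under \eqref{eq:L1} this potential need not even make sense as a distribution. For example, $r(x)=\abs{x}^{-2l}$ near the origin, with $\abs l<\frac12$, gives the Bessel potential $l(l+1)/x^2$.

Silva, Teschl and Toloza \cite{stt} showed that the strength of a singularity is recorded by the entire functions attached to the operator. They related the least $n$ for which a singular Schr\"odinger operator is $n$-entire to the class of its Weyl function, and deduced necessary conditions on pairs of spectra. This raises the converse question of which spectral data belong to operators of a given regularity. When the data do not determine the operator, one is asking how singular the operator \emph{has} to be. We study this question for the periodic and antiperiodic spectrum of \eqref{eq:tau} or, equivalently, for its discriminant $\Delta(\lam)$.

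The two ends of the regularity scale are classical. Krein \cite{kr} described the discriminants of periodic canonical systems, with no control on the regularity of the coefficients. Marchenko and Ostrovskii \cite{mo} described those of potentials in the Sobolev spaces $H^m$, $m\ge0$. The latter theory has been extended to $\log r\in H^1$ and to $q\in H^{-1}$ by Korotyaev \cite{ko1,ko2}, Kappeler and M\"ohr \cite{km}, and Djakov and Mityagin \cite{dm}. In that range the operator is close to the free one at high energies, and isospectral operators have the same Sobolev regularity. For rougher impedances both facts fail: $\Delta$ can be unbounded on the positive axis, and regularity varies within an isospectral class. We know of no published characterization for $\log r$ less regular than $H^1$, in particular none for H\"older continuous coefficients.

Let $M(k)=\arcosh\max\{1,\abs{\Delta(k^2)}\}$ be the Lyapunov exponent at energy $k^2$. For $0<s<1$ we prove that three properties of a discriminant are equivalent: (a) $\int_1^\infty M(k)k^{2s-2}dk<\infty$; (b) it belongs to an impedance with $\log r\in H^s\cap L^\infty$; (c) it belongs to an impedance with $\log r\in W^{s,p}$ for all $p\in[2,\infty)$. This is Theorem~\ref{thm:main}. It gives the best H\"older exponent in an isospectral class and a simple description of the discriminants of H\"older continuous impedances (Corollary~\ref{cor:holder}). Without any condition on $M$, the class contains an impedance for which $\exp(c\log^2r)$ is integrable, but it may contain none with bounded logarithm (Theorems~\ref{thm:exist} and \ref{thm:sharp}).

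The model for these results is the theorem of Paley and Zygmund that random phases improve a Fourier series (see \cite{ka}). Here the phases are the angles on the isospectral torus. For smooth potentials of a fixed period one can compare with a Fourier series directly, since the Birkhoff map is a smoothing perturbation of the Fourier transform \cite{kst}. We have no such comparison under \eqref{eq:L1}, and use an exact formula instead. For a finite-gap potential with spectrum $\Sigma\subset[0,\infty)$ and uniformly distributed phases, Krein's spectral shift function $\xi$ satisfies
\begin{equation}\label{eq:intro}
\PP\bigl(\xi(\lam_1)=\dots=\xi(\lam_n)=1\bigr)
=\det\bigl[\,\omega(\lam_i,\Sigma\cap[0,\lam_j])-\mathbf 1_{\lam_j>\lam_i}\bigr]_{i,j=1}^n
\end{equation}
at distinct points of the gaps, where $\omega$ is the harmonic measure of $\C\setminus\Sigma$ (Theorem~\ref{thm:det}). From this we obtain a nonlinear Khintchine inequality (Theorem~\ref{thm:khin}). A special case is that, when $\min\Sigma=0$,
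\[
\EE\,\E^{t(q(x)-\EE q)}\le\E^{\pi t^2\,\EE q^2},\qquad t\in\R,
\]
however many gaps there are and however thin the bands.

Several ingredients come from earlier work. Averaging over the torus in Dirichlet coordinates is due to Flaschka, Forest and McLaughlin \cite{ffm}, and the Abel map was expressed through harmonic measures by Sodin and Yuditskii \cite{sy}. Trace formulas in terms of $\xi$ are due to Gesztesy and Simon \cite{gs}. Finite-gap potentials with random phases underlie the theory of soliton gases, where their low moments are computed from conservation laws \cite{el}. To our knowledge, \eqref{eq:intro} and its consequences are new.

The paper is organized as follows. Section~\ref{sec:comb} collects what we need about discriminants, and Section~\ref{sec:fg} does the same for finite-gap operators. Our results are stated and proved in Section~\ref{sec:main}, which ends with an application to Bessel singularities.

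\section{Discriminants and comb domains}\label{sec:comb}

By an \emph{impedance} we mean a positive $1$-periodic function satisfying \eqref{eq:L1}, and we write $v=\log r$. Function spaces are taken over $\R/\Z$. For Floquet theory in this generality see \cite{bes}.

Let $T(\lam,x)$ be the matrix taking $(u,ru')(x)$ to $(u,ru')(x+1)$ for solutions of $\tau u=\lam u$. The discriminant $\Delta(\lam)=\frac12\tr T(\lam,x)$ is entire and independent of $x$. For each $\lam$ it depends continuously on $(r,1/r)\in L^1\times L^1$. Impedances with the same discriminant are called \emph{isospectral}.

\begin{hypothesis}\label{hyp}
The function $\Delta$ is real entire, $\Delta(0)=1$, all zeros of $\Delta^2-1$ lie in $[0,\infty)$, and $\kap^{-1}\log\Delta(-\kap^2)\to1$ as $\kap\to+\infty$.
\end{hypothesis}

Every discriminant satisfies this hypothesis. The zeros of $\Delta^2-1$ are eigenvalues of nonnegative self-adjoint problems, and the limit is the Krein--de Branges formula for the exponential type \cite{db}.

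For a sequence $h=(h_n)_{n\ge1}$ of nonnegative numbers put
\[
\Pi(h)=\C^+\setminus\bigcup_{n\ge1}\{\pm\pi n+\I t:\ 0<t\le h_n\}.
\]

\begin{theorem}[\cite{mo}; see also \cite{ey}]\label{thm:mo}
For every $h$ there is a conformal map $\theta$ of $\C^+$ onto $\Pi(h)$, continuous up to $\R$, with $\theta(0)=0$, $\theta(\I\infty)=\I\infty$ and $\theta(-k^*)=-\theta(k)^*$. It is unique up to a dilation of $k$. The function $\cos\theta(k)$ extends to an even entire function of the Laguerre--P\'olya class which takes the values $\pm1$ only on $\R$.

A function $\Delta$ satisfies Hypothesis~\ref{hyp} if and only if $\Delta(k^2)=\cos\theta(k)$ for such a map with $\theta(\I\kap)\sim\I\kap$ as $\kap\to+\infty$. This normalization is always possible when only finitely many $h_n$ are nonzero.
\end{theorem}

Assume Hypothesis~\ref{hyp} and set $M(k)=M(k^*)=\im\theta(k)$ for $\im k\ge0$. On $\R$ this is the function from the Introduction. It vanishes near $0$, and its maximum over the $n$-th gap is $h_n$. As a positive harmonic function in $\C^+$, it has the representation
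\begin{equation}\label{eq:poisson}
M(k+\I y)=y+\frac1\pi\int_\R\frac{y\,M(t)\,dt}{(t-k)^2+y^2},\qquad k\in\R,\ y>0.
\end{equation}
Hence we can define $\eps(\kap)\ge0$, for $\kap\ge0$, by
\begin{equation}\label{eq:eps}
\eps(\kap)^2=\frac2\pi\int_0^\infty\frac{M(k)\,dk}{k^2+\kap^2},
\qquad\text{so that}\qquad M(\I\kap)=\kap\bigl(1+\eps(\kap)^2\bigr).
\end{equation}
The function $\eps$ is finite, nonincreasing, and tends to zero. For $0<s<1$ and $k\ge1$, the sum $\sum_{n\ge0}4^{sn}/(k^2+4^n)$ is comparable to $k^{2s-2}$. Therefore
\begin{equation}\label{eq:Is}
I(s):=\int_1^\infty M(k)k^{2s-2}dk<\infty
\quad\Longleftrightarrow\quad
\sum_{n\ge0}4^{sn}\eps(2^n)^2<\infty .
\end{equation}

\begin{remark}
The modulus of a Laguerre--P\'olya function does not decrease as one moves vertically away from $\R$. So, for real $k$ with $M(k)>0$,
\[
\E^{M(k)}\le2\abs{\Delta(k^2)}\le2\abs{\Delta((k+\I y)^2)}\le2\E^{M(k+\I y)}.
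\]
Let $J$ be an interval such that $\abs{t-k}\ge\abs t/2$ for all real $t\notin J$ with $M(t)>0$. Then \eqref{eq:poisson} gives
\begin{equation}\label{eq:point}
M(k)\le\log2+\bigl(1+4\eps(0)^2\bigr)y+\frac1{\pi y}\int_JM(t)\,dt,\qquad y>0.
\end{equation}
\end{remark}

\section{Finite-gap operators and the $\xi$ function}\label{sec:fg}

Fix numbers $0<a_1<b_1<\dots<a_g<b_g$, with no periodicity condition, and put
\[
\Gamma=\bigcup_{j=1}^g(a_j,b_j),\qquad\Sigma=[0,\infty)\setminus\Gamma,\qquad
R(\lam)=\lam\prod_{j=1}^g(\lam-a_j)(\lam-b_j).
\]
In the variable $k=\sqrt\lam$ we use $\ti\Sigma=\{k\in\R:k^2\in\Sigma\}$ and $\ti\Gamma=\{k>0:k^2\in\Gamma\}$. The Martin function $M$ is the continuous function on $\C$ which is harmonic off $\ti\Sigma$, vanishes on $\ti\Sigma$, and differs from $\abs{\im k}$ by a bounded function. It satisfies \eqref{eq:poisson}, and we define $\eps$ by \eqref{eq:eps}. If $\Sigma=\{\lam\in\R:\abs{\Delta(\lam)}\le1\}$ with $\Delta$ as in Hypothesis~\ref{hyp}, then $M$ is the function of Section~\ref{sec:comb}.

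The isospectral torus is $(\R/2\pi\Z)^g$, with coordinates $\vartheta_j$ and Dirichlet eigenvalues $\mu_j=\frac12(a_j+b_j)+\frac12(b_j-a_j)\cos\vartheta_j$. Translation in $x$ acts on it by the Dubrovin flow
\[
\vartheta_j'=\frac{2\sqrt{R_j(\mu_j)}}{\prod_{i\ne j}\abs{\mu_j-\mu_i}},\qquad
R_j(\lam)=\frac{R(\lam)}{(\lam-a_j)(\lam-b_j)}.
\]
Let $\PP$ be the probability measure on the torus with density proportional to $\prod_{i<j}(\mu_j-\mu_i)\prod_jR_j(\mu_j)^{-1/2}$. This density times $\vartheta_j'$ does not depend on $\vartheta_j$, so $\PP$ is invariant under the flow. It is Haar measure for the group structure given by the Abel map \cite{ffm}. Under $\PP$, the law of $(\mu_1,\dots,\mu_g)$ is
\begin{equation}\label{eq:law}
\mathrm{const}\cdot\prod_{i<j}(\mu_j-\mu_i)\prod_{j}\frac{d\mu_j}{\sqrt{\abs{R(\mu_j)}}},\qquad\mu_j\in(a_j,b_j).
\end{equation}
We write $\EE$ for the expectation and $\norm{\cdot}_p$ for the norm of $L^p(\PP)$.

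\begin{theorem}[\cite{gh,jm,mo,mvm}]\label{thm:fg}
For each initial point of the flow let $q(x)=\sum_j(a_j+b_j-2\mu_j(x))$.
\begin{enumerate}[(i)]
\item The operator $-d^2/dx^2+q$ in $L^2(\R)$ has spectrum $\Sigma$. Its diagonal Green's function at energy $-\kap^2$, $\kap>0$, is
\[
G_\kap(x)=\frac1{2\kap}\prod_{j=1}^g\frac{\mu_j(x)+\kap^2}{\sqrt{(a_j+\kap^2)(b_j+\kap^2)}},
\]
and $2G_\kap G_\kap''-(G_\kap')^2-4(q+\kap^2)G_\kap^2=-1$.
\item One has
\[
\EE\frac1{2G_\kap}=M(\I\kap),\quad
\EE\,2\kap G_\kap=\frac{d}{d\kap}M(\I\kap),\quad
\EE q^2=\frac{16}\pi\int_0^\infty k^2M(k)\,dk .
\]
\item If $\Sigma=\{\lam\in\R:\abs{\Delta(\lam)}\le1\}$ with $\Delta$ as in Hypothesis~\ref{hyp}, then all $\mu_j(x)$ are $1$-periodic and $q$ has discriminant $\Delta$.
\end{enumerate}
\end{theorem}

The first two identities in (ii) are the Johnson--Moser formulas. The third comes from comparing \eqref{eq:eps} with the expansion $M(\I\kap)=\kap+\EE q/(2\kap)-\EE q^2/(8\kap^3)+O(\kap^{-5})$.

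Finally, the spectral shift function for the insertion of a Dirichlet condition \cite{gs} is given on the gaps by
\[
\xi(\lam)=\begin{cases}1,&a_j<\lam<\mu_j,\\0,&\mu_j\le\lam<b_j.\end{cases}
\]
Its law does not depend on the point $x$ at which the $\mu_j$ are evaluated.

\section{Main results}\label{sec:main}

We first work in the setting of Section~\ref{sec:fg}. Let $\omega(z,\cdot)$ be the harmonic measure of $\C\setminus\Sigma$, viewed as a measure on $\Sigma$, and define
\[
K(\lam,\lam')=\omega\bigl(\lam,\Sigma\cap[0,\lam']\bigr)-\mathbf 1_{\lam'>\lam},\qquad\lam,\lam'\in\Gamma .
\]

\begin{theorem}\label{thm:det}
For all distinct $\lam_1,\dots,\lam_n\in\Gamma$,
\begin{equation}\label{eq:det}
\EE\,\xi(\lam_1)\cdots\xi(\lam_n)=\det\bigl[K(\lam_l,\lam_m)\bigr]_{l,m=1}^n .
\end{equation}
\end{theorem}

\begin{proof}
Let $u_i(z)=\omega(z,\Sigma\cap[0,a_i])$, $1\le i\le g$. This function is continuous on $\C$, symmetric about $\R$, and constant on each band. So $\partial_zu_i$ is holomorphic off $\Sigma$ and has opposite boundary values on the two sides of a band, as does $\sqrt R$. Reflection in the local variables $\sqrt{z-e}$, at a band edge $e$, and $1/\sqrt z$, at infinity, shows that $\partial_zu_i$ is $O(\abs{z-e}^{-1/2})$ and $O(\abs z^{-3/2})$ there, respectively. Hence $\sqrt R\,\partial_zu_i$ is a polynomial of degree at most $g-1$.

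On the gaps $u_i'=2\partial_zu_i$. It follows that $\det[-u_i'(\mu_j)]_{i,j=1}^g$ is a constant multiple of the density in \eqref{eq:law}. Moreover,
\begin{equation}\label{eq:norm}
u_i(a_j)=\mathbf 1_{j\le i},\qquad u_i(b_j)=\mathbf 1_{j<i},\qquad
-\int_{a_j}^{b_j}u_i'(\mu)\,d\mu=\delta_{ij}.
\end{equation}
Integrating column by column, we see that this determinant has integral one. It therefore equals the density.

Order the points so that $\lam_1<\dots<\lam_n$, and suppose first that they lie in different gaps, with indices $j_1<\dots<j_n$. Integrate $\mu_{j_l}$ over $(\lam_l,b_{j_l})$ and every other $\mu_j$ over its whole gap. By \eqref{eq:norm}, the latter columns become unit vectors. What remains is the determinant with entries
\[
u_{j_m}(\lam_l)-u_{j_m}(b_{j_l})=K(\lam_l,\lam_m).
\]

Now suppose that $\lam_l$ and $\lam_{l+1}$ lie in the same gap. Then $\xi(\lam_l)\xi(\lam_{l+1})=\xi(\lam_{l+1})$. Also, column $l$ minus column $l+1$ of the matrix in \eqref{eq:det} is the $l$-th unit vector. So deleting $\lam_l$ changes neither side, and induction on $n$ finishes the proof.
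\end{proof}

The kernel is controlled by the Martin function, through an estimate of the kind used by Benedicks \cite{be}.

\begin{lemma}\label{lem:kernel}
For every $k\in\ti\Gamma$ we have $\int_{\ti\Gamma}K(k^2,t^2)^2\,dt\le2M(k)$.
\end{lemma}

\begin{proof}
Let $\ti\omega$ be the harmonic measure of $\C\setminus\ti\Sigma$ at the point $k$. Fix $\varrho>0$ and put $U(z)=\bigl|\im\sqrt{(z-k)^2-\varrho^2}\bigr|$. This function is continuous and subharmonic on $\C$, and $U(z)-\abs{\im z}$ is bounded. Also $U(k)=\varrho$, and $U\le\varrho\mathbf 1_{(k-\varrho,k+\varrho)}$ on $\R$. Thus $U-M$ is bounded and subharmonic off $\ti\Sigma$ and equals $U$ on $\ti\Sigma$. The maximum principle gives $\varrho-M(k)\le\varrho\,\ti\omega((k-\varrho,k+\varrho))$, so
\begin{equation}\label{eq:tail}
\ti\omega\bigl(\{y:\abs{y-k}\ge\varrho\}\bigr)\le\min\{1,M(k)/\varrho\}.
\end{equation}

The functions $u_i(z^2)$ are bounded and harmonic off $\ti\Sigma$. Hence $\omega(k^2,\Sigma\cap[0,t^2])=\ti\omega([-t,t])$ for $t\in\ti\Gamma$. Therefore $\abs{K(k^2,t^2)}$ equals $\ti\omega([-t,t])$ if $t=k-\varrho$, and $\ti\omega(\R\setminus[-t,t])$ if $t=k+\varrho$. These are disjoint subsets of the set in \eqref{eq:tail}. Consequently the integral is at most
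\[
\int_0^\infty\min\{1,M(k)/\varrho\}^2d\varrho=2M(k).\qedhere
\]
\end{proof}

We arrive at the nonlinear Khintchine inequality.

\begin{theorem}\label{thm:khin}
Let $\varphi$ be real and continuous on the closure of $\ti\Gamma$, and let $X=\int_{\ti\Gamma}\varphi(k)\xi(k^2)\,dk$. Then
\[
\EE\,\E^{X-\EE X}\le\exp\Bigl(\int_{\ti\Gamma}\varphi(k)^2M(k)\,dk\Bigr).
\]
\end{theorem}

\begin{proof}
Let $k_l$ run through $\ti\Gamma\cap N^{-1}\Z$. The Riemann sums $X_N=N^{-1}\sum_l\varphi(k_l)\xi(k_l^2)$ converge boundedly to $X$. Since $\xi$ takes only the values $0$ and $1$, we have $\E^{X_N}=\prod_l(1+c_l\xi(k_l^2))$ with $c_l=\E^{\varphi(k_l)/N}-1$. Expanding the product and using Theorem~\ref{thm:det} gives
\[
\EE\,\E^{X_N}=\det(1+A),\qquad A_{lm}=c_lK(k_l^2,k_m^2).
\]
By Hadamard's inequality,
\[
\det(1+A)\le\prod_l\Bigl(1+2A_{ll}+\sum_mA_{lm}^2\Bigr)^{1/2}
\le\exp\Bigl(\tr A+\frac12\sum_{l,m}A_{lm}^2\Bigr).
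\]
The kernel is bounded and continuous off the diagonal, and $K(\lam,\lam)=\EE\xi(\lam)$ is continuous. So, as $N\to\infty$, the trace tends to $\EE X$ and the double sum tends to $\iint\varphi(k)^2K(k^2,t^2)^2\,dt\,dk$. Now apply Lemma~\ref{lem:kernel}.
\end{proof}

\begin{corollary}\label{cor:q}
Let $\abs\Gamma$ be the total length of the gaps. For $n\ge1$ and $t\in\R$,
\[
\EE\bigl(\abs\Gamma-q\bigr)^n=2^n\int_{\Gamma^n}\det\bigl[K(\lam_l,\lam_m)\bigr]\,d^n\lam,
\qquad
\EE\,\E^{t(q-\EE q)}\le\E^{\pi t^2\EE q^2}.
\]
\end{corollary}

\begin{proof}
We have $q=\abs\Gamma-2\int_\Gamma\xi(\lam)\,d\lam$, so the identity follows from Theorem~\ref{thm:det}. For the inequality take $\varphi(k)=-4tk$ and use Theorem~\ref{thm:fg}(ii).
\end{proof}

Next we apply Theorem~\ref{thm:khin} to the ground state. It controls one point $x$ at a time, and increments will be reached through the Riccati equation.

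\begin{lemma}\label{lem:reg}
Let $r(x)=\prod_j\bigl(\mu_j(x)/\sqrt{a_jb_j}\bigr)$ and $v=\log r$. Then $(\sqrt r)''=q\sqrt r$ and
\begin{equation}\label{eq:vtail}
\EE\,\E^{tv(x)}\le\exp\bigl(\abs t\eps(0)+2\pi t^2\eps(0)^2\bigr),\qquad t\in\R.
\end{equation}
Moreover, for $2\le p<\infty$, $0<\gamma<1$, integers $n\ge0$ and $0\le\delta\le2^{-n}$,
\begin{equation}\label{eq:incr}
\norm{v(x+\delta)-v(x)}_p\le Ce_n,\qquad
e_n:=2^{-\gamma n}+\sum_{j=0}^n2^{-\gamma(n-j)}\eps(2^j).
\end{equation}
The constant $C$ depends only on $p$, $\gamma$ and an upper bound for $\eps(0)$.
\end{lemma}

\begin{proof}
For $\kap\ge0$ put
\[
Y_\kap=\sum_j\log\frac{\mu_j+\kap^2}{\sqrt{(a_j+\kap^2)(b_j+\kap^2)}}
=\int_{\ti\Gamma}\Bigl(\xi(k^2)-\frac12\Bigr)\frac{2k\,dk}{k^2+\kap^2}.
\]
Then $Y_0=v$, and $\E^{Y_\kap}=2\kap G_\kap$ for $\kap>0$. Multiply the equation in Theorem~\ref{thm:fg}(i) by $4\kap^2$ and let $\kap\to0$. The result is $2rr''-(r')^2=4qr^2$, which is the first claim.

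By Theorem~\ref{thm:fg}(ii), \eqref{eq:eps} and the monotonicity of $\eps$, we have $\EE\,\E^{\pm Y_\kap}\le1+\eps(\kap)^2$. Jensen's inequality gives $\abs{\EE Y_\kap}\le\log(1+\eps(\kap)^2)\le\eps(\kap)$, and this extends to $\kap=0$ by continuity. Theorem~\ref{thm:khin} now yields
\[
\EE\,\E^{tY_\kap}\le\exp\bigl(\abs t\eps(\kap)+2\pi t^2\eps(\kap)^2\bigr),
\]
which contains \eqref{eq:vtail}. It also shows that $\norm{Y_\kap}_{2p}\le C\eps(\kap)$ and $\norm{\E^{\abs{Y_\kap}}}_{2p}\le C$. With $D_\kap:=2\abs{\sinh Y_\kap}\le2\abs{Y_\kap}\E^{\abs{Y_\kap}}$ we therefore have
\begin{equation}\label{eq:D}
\norm{Y_\kap}_p\le\norm{D_\kap}_p\le C\eps(\kap).
\end{equation}

Let $\kap>0$ and let $\sqrt r\,u_\pm$ be positive Weyl solutions of the Schr\"odinger equation at energy $-\kap^2$, decaying at $\pm\infty$. Then $(ru_\pm')'=\kap^2ru_\pm>0$. Together with the decay, this forces
\[
n_\pm:=\mp\frac{u_\pm'}{\kap u_\pm}>0.
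\]
Since $1/G_\kap=\kap(n_++n_-)$, we can write $n_\pm=\E^{-Y_\kap}(1\pm w_\kap)$ with $\abs{w_\kap}<1$. The function $G_\kap/r$ is a constant multiple of $u_+u_-$, and the Riccati equations read $(\log n_\pm)'=\pm\kap(n_\pm-1/n_\pm)-v'$. These two facts give, respectively,
\[
(v-Y_\kap)'=2\kap w_\kap\E^{-Y_\kap},\qquad
w_\kap'=\kap\bigl((1-w_\kap^2)\E^{-Y_\kap}-\E^{Y_\kap}\bigr).
\]
As $D_\kap=\abs{\E^{Y_\kap}-1}+\abs{\E^{-Y_\kap}-1}$, it follows that
\begin{equation}\label{eq:ode}
\abs{(v-Y_\kap)'-2\kap w_\kap}\le2\kap D_\kap,\qquad
\abs{w_\kap'}\le\kap\bigl(D_\kap+\abs{w_\kap}\bigr).
\end{equation}

By the invariance of $\PP$, the number $W(\kap)=\norm{w_\kap(x)}_p\le1$ does not depend on $x$. From \eqref{eq:D} and \eqref{eq:ode}, used at $\kap$ and $2\kap$, we get for $x\ge0$
\begin{gather*}
\norm{(Y_\kap-Y_{2\kap})'(x)-4\kap w_{2\kap}(x)+2\kap w_\kap(x)}_p\le C\kap\,\eps(\kap),\\
\norm{w_{2\kap}(x)-w_{2\kap}(0)}_p\le2\kap x\bigl(W(2\kap)+C\eps(\kap)\bigr).
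\end{gather*}
Define $\eta\in(0,\frac12)$ by $2(1-\eta)=2^\gamma$. Integrate the expression in the first line over $0\le x\le\eta/\kap$. Bound the boundary terms by \eqref{eq:D}, and use the second line to replace $w_{2\kap}(x)$ by $w_{2\kap}(0)$. This gives
\[
4\eta W(2\kap)\le2\eta W(\kap)+4\eta^2W(2\kap)+C\eps(\kap),
\]
that is, $W(2\kap)\le2^{-\gamma}W(\kap)+C\eps(\kap)$. Hence $W(2^n)\le Ce_n$. Finally, by the first inequality in \eqref{eq:ode},
\[
\norm{v(x+\delta)-v(x)}_p\le2\norm{Y_\kap}_p+2\kap\delta\bigl(W(\kap)+\norm{D_\kap}_p\bigr).
\]
Taking $\kap=2^n$ proves \eqref{eq:incr}.
\end{proof}

We now return to the setting of Section~\ref{sec:comb}. Since the constants above do not depend on $g$, the usual truncation of the comb will suffice.

\begin{lemma}\label{lem:approx}
Assume Hypothesis~\ref{hyp}. Let $\theta_N$, $\Delta_N$, $M_N$ and $\eps_N$ correspond to the sequence $(h_1,\dots,h_N,0,0,\dots)$, with $\theta_N(\I\kap)\sim\I\kap$. Then $\eps_N\le\eps$, and $\Delta_N\to\Delta$ on $\C\setminus[0,\infty)$.
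\end{lemma}

\begin{proof}
The function $\Phi=\theta_N^{-1}\circ\theta$ maps $\C^+$ into itself, preserves the imaginary axis, and satisfies $\Phi(\I\kap)\sim\I\kap$. Its Herglotz representation gives $\im\Phi(\I\kap)\ge\kap$. Since $M_N$ increases along the positive imaginary axis,
\begin{equation}\label{eq:sand}
\kap\le M_N(\I\kap)\le M_N(\Phi(\I\kap))=M(\I\kap).
\end{equation}
By \eqref{eq:eps}, this shows $\eps_N\le\eps$.

The maps $\theta_N$ form a normal family. By \eqref{eq:sand}, every limit function $\theta_\infty$ is finite and satisfies $\theta_\infty(\I\kap)\sim\I\kap$. By Carath\'eodory's kernel theorem it maps $\C^+$ conformally onto $\Pi(h)$. So $\theta^{-1}\circ\theta_\infty$ is an automorphism of $\C^+$ which preserves the imaginary axis and is asymptotic to the identity along it. It is therefore the identity, and $\theta_N\to\theta$.
\end{proof}

Recall that a function $v\in L^p$ belongs to the Besov space $B^s_{p,2}$, $0<s<1$, if
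\[
[v]_{s,p}^2:=\int_0^1\norm{v(\cdot+\delta)-v}_{L^p}^2\,\frac{d\delta}{\delta^{1+2s}}<\infty .
\]
For $p\ge2$ one has $B^s_{p,2}\subset W^{s,p}$. Also $W^{s,2}=H^s$, and $W^{s,p}\subset C^{s-1/p}$ when $sp>1$ \cite{st}.

\begin{theorem}\label{thm:exist}
Assume Hypothesis~\ref{hyp}. Then there is an impedance $r$ with discriminant $\Delta$ which has both of the following properties.
\begin{enumerate}[(i)]
\item $\int_0^1\exp(c\log^2r)\,dx<\infty$ for some $c>0$. In particular, $r$ and $1/r$ lie in $L^p$ for all $p<\infty$.
\item $\log r\in B^s_{p,2}$ for every $p\in[2,\infty)$ and every $s\in(0,1)$ with $I(s)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reg} to the finite-gap set $\{\lam\in\R:\abs{\Delta_N(\lam)}\le1\}$, and call the resulting random function $v_N$ (with $v_N=0$ if there are no gaps). By Theorem~\ref{thm:fg}(iii), $\E^{v_N}$ is an impedance with discriminant $\Delta_N$. By Lemma~\ref{lem:approx}, the bounds \eqref{eq:vtail} and \eqref{eq:incr} hold for all $v_N$ with the function $\eps$ of $\Delta$ and with constants independent of $N$.

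Fix $\gamma=\frac12$ for the moment. Since $e_n\to0$, we can choose $n_m$ with $e_{n_m}\le4^{-m}$. Let $A_mv(x)$ be the mean of $v$ over $[x,x+2^{-n_m}]$. Consider the functionals
\[
\int_0^1\E^{cv^2}dx,\qquad
\sum_{m\ge1}2^m\norm{v-A_mv}_{L^1},\qquad
[v]_{s,p}^2 .
\]
Here $p$ runs through the integers $p\ge2$, and $s$ through a countable cofinal subset of $\{s\in(0,1):I(s)<\infty\}$.

Evaluated at $v_N$, each functional has expectation bounded uniformly in $N$. For the first one this follows from \eqref{eq:vtail}, if $c$ is small, and for the second from \eqref{eq:incr}. For the third take $\gamma\in(s,1)$. Jensen's inequality and \eqref{eq:incr} give $\EE[v_N]_{s,p}^2\le C\sum_n4^{sn}e_n^2$, which is finite by Young's inequality and \eqref{eq:Is}.

List the functionals as $F_1,F_2,\dots$, and let $C_i>0$ be bounds for their expectations. For each $N$ choose a point of the torus at which $\sum_i2^{-i}F_i(v_N)/C_i\le1$. We obtain a deterministic sequence $v_N$ on which every $F_i$ is bounded.

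For fixed $m$, the sequence $A_mv_N$ is bounded in $W^{1,1}$, and $\norm{v_N-A_mv_N}_{L^1}\le C2^{-m}$. Hence $(v_N)$ is totally bounded in $L^1$, and a subsequence converges almost everywhere to some $v$. By Fatou's lemma, $r=\E^v$ satisfies (i) and (ii). The functions $\E^{\pm v_N}$ are uniformly integrable, so along the subsequence they converge to $r^{\pm1}$ in $L^1$. The discriminant of $r$ is therefore $\lim\Delta_N=\Delta$.
\end{proof}

For the converse direction we show that $\eps$ measures the mean square oscillation of the coefficient. Bessonov and Denisov \cite{bd} prove a relation in the same spirit for the logarithmic integral of a spectral density.

\begin{lemma}\label{lem:direct}
Let $r$ be an impedance with $\abs v\le B$, and put $\Omega(\delta)=\sup_{0\le t\le\delta}\norm{v(\cdot+t)-v}_{L^2}$. There is a constant $C$, depending only on $B$, such that
\[
C^{-1}\Omega(1/\kap)\le\eps(\kap)\le C\,\Omega(1/\kap),\qquad\kap>0.
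\]
\end{lemma}

\begin{proof}
The matrix $T(-\kap^2,0)$ has positive entries. So there is a solution of $\tau u=-\kap^2u$ with $u>0$, $ru'>0$ and $u(x+1)=\E^{M(\I\kap)}u(x)$. The function $y=\log(ru'/(\kap u))$ is periodic and absolutely continuous. With $z=v-y$ we have
\[
y'=2\kap\sinh z,\qquad u'/u=\kap\E^{-z}.
\]
Thus $y$ decreases where $y>B$ and increases where $y<-B$. Being periodic, it satisfies $\abs y\le B$. Integrating both equations over a period gives $M(\I\kap)=\kap\int_0^1\cosh z\,dx$, that is,
\[
\eps(\kap)^2=\int_0^1(\cosh z-1)\,dx .
\]
Since $\abs z\le2B$, the numbers $\eps(\kap)$, $\norm z_{L^2}$ and $\kap^{-1}\norm{y'}_{L^2}$ are comparable. As $v=y+z$, the first inequality follows.

For the second, let $f(x)$ be the mean of $v$ over $[x,x+1/\kap]$ and write $\Omega=\Omega(1/\kap)$. Then $\norm{v-f}_{L^2}\le\Omega$ and $\norm{f'}_{L^2}\le\kap\Omega$. The identity $\int_0^1(y-f)(y-f)'dx=0$ reads
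\[
\int_0^1(v-f-z)\bigl(2\sinh z-f'/\kap\bigr)\,dx=0.
\]
Since $z\sinh z\ge z^2$, it implies $2\norm z_{L^2}^2\le C\Omega\norm z_{L^2}+\Omega^2$. Hence $\norm z_{L^2}\le C\Omega$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta$ be an entire function and $0<s<1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Delta$ satisfies Hypothesis~\ref{hyp} and $\int_1^\infty M(k)k^{2s-2}dk<\infty$.
\item $\Delta$ is the discriminant of an impedance with $\log r\in H^s\cap L^\infty$.
\item $\Delta$ is the discriminant of an impedance with $\log r\in W^{s,p}$ for all $p\in[2,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:exist} gives (i) $\Rightarrow$ (iii), and the Sobolev embedding gives (iii) $\Rightarrow$ (ii). Finally, $v\in H^s$ is equivalent to $\sum_n4^{sn}\Omega(2^{-n})^2<\infty$. So (ii) $\Rightarrow$ (i) follows from Lemma~\ref{lem:direct} and \eqref{eq:Is}.
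\end{proof}

\begin{corollary}\label{cor:holder}
\begin{enumerate}[(a)]
\item Assume Hypothesis~\ref{hyp} and let $s_*=\sup\{s\in(0,1):I(s)<\infty\}$, with $s_*=0$ if this set is empty. Some impedance with discriminant $\Delta$ has $\log r\in C^\alpha$ for all $\alpha\in(0,s_*)$. None has $\log r\in C^\alpha$ with $s_*<\alpha\le1$.
\item An entire function $\Delta$ is the discriminant of a strictly positive H\"older continuous impedance if and only if it satisfies Hypothesis~\ref{hyp} and, for some $C$ and some $\beta<\frac12$,
\[
\log\abs{\Delta(\lam)}\le C\lam^\beta,\qquad\lam\ge1.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The impedance of Theorem~\ref{thm:exist} has the stated regularity. The second claim follows from Theorem~\ref{thm:main}, because $C^\alpha\subset H^s$ for $s<\alpha$.

(b) We may assume $\beta\ge0$. The bound on $\Delta$ gives $M(k)=O(k^{2\beta})$, so $s_*\ge\frac12-\beta>0$. Conversely, suppose $I(s)<\infty$ for some $s\in(0,1)$. Then $\int_{-2k}^{2k}M\,dt=O(k^{2-2s})$. Taking $J=[-2k,2k]$ and $y=k^{1-s}$ in \eqref{eq:point} yields $\log\abs{\Delta(k^2)}\le M(k)=O(k^{1-s})$.
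\end{proof}

The exponential integrability in Theorem~\ref{thm:exist}(i) cannot be improved to boundedness. The obstruction is a nonlinear version of Sidon's theorem that a bounded lacunary Fourier series converges absolutely.

\begin{theorem}\label{thm:sharp}
There is a function satisfying Hypothesis~\ref{hyp} which is not the discriminant of any impedance with $\log r\in L^\infty$.
\end{theorem}

\begin{proof}
Let $n_j=(j!)^2$ and $H_j=n_j/j$ for $j\ge1$. Put $h_{n_j}=H_j$ and $h_n=0$ for all other $n$. Let $\theta$ be a corresponding map from Theorem~\ref{thm:mo}.

We first check that $\lim\theta(\I\kap)/(\I\kap)>0$. Let $U$ be the Poisson integral of the function $t\mapsto\sum_j2H_j\mathbf 1_{[\pi n_j-H_j,\pi n_j+H_j]}(\abs t)$. It converges because $\sum_jH_j^2/n_j^2<\infty$, and $U(\I y)=o(y)$. On the slits at $\pm\pi n_j$ we have $U\ge H_j$. So the positive harmonic function $U\circ\theta$ has boundary values at least $\im\theta$, and hence dominates the Poisson integral of $\im\theta|_\R$. If the limit were zero, that integral would be $\im\theta$ itself. This would give $U(\I y)\ge y$ for all $y>0$, a contradiction. After a dilation of $k$, the function defined by $\Delta(k^2)=\cos\theta(k)$ thus satisfies Hypothesis~\ref{hyp}.

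Suppose that $\Delta$ is the discriminant of an impedance with $\abs v\le B$. In what follows $j$ is large, and $c$, $C$ are positive constants independent of $j$. Let $(a_j,b_j)$ be the $n_j$-th gap. By the min-max principle, $a_j$ and $b_j$ are comparable to $n_j^2$. So \eqref{eq:point} applies with $J=(\sqrt{a_j},\sqrt{b_j})$ and $y=\abs J$ at the point of $J$ where $M=H_j$. It gives $H_j\le\log2+C\abs J+H_j/\pi$, whence
\begin{equation}\label{eq:gap}
b_j-a_j\ge c\,n_j^2/j .
\end{equation}

Let $\mu_j(x)\in[a_j,b_j]$ be the $n_j$-th Dirichlet eigenvalue on $[x,x+1]$, with eigenfunction $u$ normalized in $L^2(r\,dx)$. It is a simple zero of the entry $T_{12}(\lam,x)$, and so it is locally Lipschitz in $x$. Almost everywhere,
\[
r(x)\mu_j'(x)=(ru')(x)^2-(ru')(x+1)^2
\]
(cf.\ \cite{kz}). Since $\norm{ru'}_{L^2}\le Cn_j$ and $\norm{(ru')'}_{L^2}\le Cn_j^2$, we get $\abs{\mu_j'}\le Cn_j^3$.

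Next, $\mu_j(x)=a_j$ whenever the periodic or antiperiodic eigenfunction at $a_j$ vanishes at $x$, and likewise for $b_j$. Each of these eigenfunctions has a zero in every interval of length $C/n_j$. Indeed, for a solution $u$ at energy $k^2$, the Pr\"ufer angle of $(ku,ru')$ grows at rate at least $k\E^{-B}$. By \eqref{eq:gap}, $\mu_j$ moves by at most $(b_j-a_j)/4$ within distance $c/(jn_j)$ of such a zero. As $n_{j+1}/(jn_j)\to\infty$, nested intervals produce points $x_-$ and $x_+$ with
\[
\mu_j(x_-)\le a_j+\tfrac14(b_j-a_j),\qquad\mu_j(x_+)\ge b_j-\tfrac14(b_j-a_j)
\]
for all large $j$. Hence $\mu_j(x_+)/\mu_j(x_-)\ge1+c/j$.

Neither $T_{12}(0,x)=\int_0^1dt/r$ nor the Dirichlet eigenvalues in closed gaps depend on $x$. By Hadamard factorization,
\[
\frac{T_{12}(-\kap^2,x_-)}{T_{12}(-\kap^2,x_+)}
=\prod_{j\ge1}\frac{1+\kap^2/\mu_j(x_-)}{1+\kap^2/\mu_j(x_+)}\longrightarrow\infty
\qquad(\kap\to\infty).
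\]
On the other hand, let $u_\pm$ be the Floquet solutions at $-\kap^2$ decaying at $\pm\infty$, and put $m_\pm=\mp ru_\pm'/(\kap u_\pm)$. Then
\[
\kap\,T_{12}(-\kap^2,x)\bigl(m_+(x)+m_-(x)\bigr)=2\sinh M(\I\kap).
\]
The proof of Lemma~\ref{lem:direct}, applied to $r(x)$ and to $r(-x)$, shows that $\abs{\log m_\pm}\le B$. So the quotient above is at most $\E^{2B}$, a contradiction.
\end{proof}

We close with Bessel singularities of strength $\abs l<\frac12$, which lie in the $1$-entire range of \cite{stt}. They can be removed without changing the discriminant.

\begin{corollary}\label{cor:bessel}
Let $0<\abs l<\frac12$, and let $r_0$ be the periodic extension of $\abs x^{-2l}$ from $[-\frac12,\frac12]$. Then $r_0$ is isospectral to an impedance with $\log r\in C^\alpha$ for all $\alpha<\frac12$. It is not isospectral to any with $\log r\in C^\alpha$, $\alpha>\frac12$.
\end{corollary}

\begin{proof}
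Put $\nu=l+\frac12$. On $(0,\frac12)$ the even and odd solutions at energy $k^2$ are multiples of $x^\nu J_{-\nu}(kx)$ and $x^\nu J_\nu(kx)$. This gives
\[
\Delta(k^2)=\frac{\pi k}{4\cos\pi l}\bigl(J_{-\nu}J_{\nu-1}-J_{1-\nu}J_\nu\bigr)\Bigl(\frac k2\Bigr)
=\frac{\cos k}{\cos\pi l}+O(k^{-1})
\]
as $k\to+\infty$. So $M$ is bounded on $\R$ and asymptotic to a nonzero periodic function. Hence $s_*=\frac12$, and Corollary~\ref{cor:holder}(a) applies.
\end{proof}

\begin{remark}
Our method uses the translation invariant measure on a compact torus. It does not cover the separated boundary conditions of \cite{stt}, whose isospectral sets are not compact. We also do not characterize the discriminants of impedances that are merely continuous, or merely bounded above and below.
\end{remark}

\end{document}
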